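# The zeros on the unit circle of Rudin–Shapiro polynomials of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_N$ be the sum of the first $N$ terms of the Rudin–Shapiro power series. Erdélyi proved that $S_N$ has $o(N)$ zeros on the unit circle when $N$ is a power of $2$. We show that for every sufficiently large $N$, each zero of $S_N$ on the unit circle is a root of unity whose order divides twice the odd part of $N$. There are always $O(N^{1/2+\varepsilon})$ such zeros, and their number is bounded as long as $\log_2N$ stays away from the integers. For almost every $N$ there are none: the number of exceptional $N\le X$ is $X^{1/2+o(1)}$.

## 1. Introduction and Notation

We write $\partial D$ for the unit circle and equip it with normalized arc length. The Mahler measure of an algebraic integer $\alpha$ is $M(\alpha):=\prod_\beta\max\{1,|\beta|\}$, where $\beta$ runs over the conjugates of $\alpha$. The letters $c,C$ denote positive constants that may change from line to line and are absolute unless stated otherwise. The letter $n$ always denotes a power $2^k$.

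The Rudin–Shapiro polynomials are given by $P_0=Q_0=1$ and
$$P_{k+1}=P_k+z^{n}Q_k,\qquad Q_{k+1}=P_k-z^nQ_k .$$
The coefficients of $P_k$ are the first $n$ terms of the sequence defined by $a_0=1$, $a_{2j}=a_j$, $a_{2j+1}=(-1)^ja_j$. For $N\ge1$ put
$$S_N(z):=\sum_{j=0}^{N-1}a_jz^j,\qquad\text{so that}\quad P_k=S_{2^k}.$$

Rodgers [R-17] proved the conjectures of Saffari and Montgomery on the distribution of $P_k$ on $\partial D$. From this Erdélyi [E-20, Theorem 2.1] deduced that $P_k$ and $Q_k$ have $o(n)$ zeros on $\partial D$. He asked whether they have any besides $\pm1$; see [E-20, Problem 2.13] and [E-23, Problem 5.1]. We know of no better published bound. Brillhart, Lomont and Morton [BL-76] studied $P_k$ at roots of unity.

For general $N$, Balister [B-19] found the sharp upper bound for $|S_N|$ on $\partial D$. Brillhart and Morton [BM-78] (see also [RS-23]) proved that
$$S_N(1)>0,\qquad S_N(-1)=0\iff\text{every base 4 digit of $N$ is 0 or 2}.\tag{1.1}$$

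We keep the even and odd parts of $S_N$ together, as Balister's $L$-norm does. Let $\mathbf e_j$ be the column vector $(1,0)^T$ for even $j$ and $(0,1)^T$ for odd $j$. For an interval $J$ of nonnegative integers let
$$V_J(z):=\sum_{j\in J}a_jz^j\mathbf e_j,\qquad V_N:=V_{[0,N)}.$$
Thus $S_N=(1,1)V_N$. We use the Euclidean norm on $\mathbb C^2$, with inner product linear in the first variable. Put
$$g(z):=\begin{pmatrix}1&1\\ z&-z\end{pmatrix},\qquad U_k(z):=n^{-1/2}g(z)g(z^2)\cdots g(z^{n/2}).$$
The recursions give
$$V_{[np,np')}(z)=\sqrt n\,U_k(z)V_{[p,p')}(z^n),\qquad (P_k,Q_k)=\sqrt n\,(1,1)U_k.\tag{1.2}$$
Hence the terms of the series with index in the *block* $[pn,(p+1)n)$ sum to $a_pz^{pn}P_k$ for even $p$ and to $a_pz^{pn}Q_k$ for odd $p$. In particular,
$$a_{2n+j}=a_j\quad(0\le j<n),\qquad a_{2n+j}=-a_j\quad(n\le j<2n).\tag{1.3}$$

For $z\in\partial D$ the matrix $U_k(z)$ is unitary. So for adjacent blocks $J,J'$ of length $n$,
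$$V_J(z)\perp V_{J'}(z),\qquad \|V_J(z)\|^2=\|V_{J'}(z)\|^2=n.\tag{1.4}$$
Every interval is a disjoint union of blocks, at most two of each length. Thus $\|V_J(z)\|\le C|J|^{1/2}$ on $\partial D$, and partial summation gives
$$\Big\|\sum_{j\in J}a_jz^j\phi(j)\mathbf e_j\Big\|\le C|J|^{1/2}\big(\max_J|\phi|+\operatorname{Var}_J\phi\big),\qquad z\in\partial D.\tag{1.5}$$

## 2. New Results

**Theorem 2.1.** *There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$, and let $m$ be the largest odd divisor of $N$. If $S_N(\alpha)=S_N(1/\alpha)=0$, then $\alpha^{2m}=1$. In particular, this holds for every zero $\alpha$ of $S_N$ on $\partial D$.*

The case $m=1$, together with (1.1) and $Q_k(z)=\pm z^{n-1}P_k(-1/z)$, answers Erdélyi's question for all large $k$. For even $k$, neither $P_k$ nor $Q_k$ vanishes on $\partial D$. For odd $k$, their only zeros there are $-1$ and $1$, respectively.

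Let $Z(N)$ be the number of zeros of $S_N$ on $\partial D$, counted with multiplicity. Let $\Delta(N)$ be the distance from $N$ to the nearest power of $2$.

**Theorem 2.2.** *For all $N\ge1$ and $\varepsilon>0$,*
$$Z(N)\le C\min\Big\{1+\Delta(N),\ \big(N/\Delta(N)\big)^3\Big\}\qquad\text{and}\qquad Z(N)\le C_\varepsilon N^{1/2+\varepsilon}.$$

**Theorem 2.3.** *For all $X\ge2$ and $\varepsilon>0$,*
$$cX^{1/2}\le\#\{N\le X: Z(N)>0\}\le C_\varepsilon X^{1/2+\varepsilon}.$$

It matters that the sums start at $j=0$. Indeed,
$$\sum_{3n\le j<7n}a_jz^j=z^{3n}(z^{2n}-1)(Q_k-z^nP_k)$$
has $4n$ terms and at least $2n$ zeros on $\partial D$.

To prove Theorem 2.1 we show that a counterexample $\alpha$ has at least $cN/(\log N)^4$ conjugates close to $\partial D$. This contradicts the following estimate. Playing a lower bound for a Galois orbit against an analytic count is familiar from the work of Pila and Zannier [PZ-08].

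**Theorem 2.4.** *There is an absolute constant $\delta>0$ such that $O(N^{1-\delta})$ points $z$ satisfy*
$$S_N(z)=S_N(1/z)=0,\qquad \big|\log|z|\big|\le(\log N)^2/N.$$

We have not computed $N_0$. Also, Theorem 2.2 bounds $Z(N)$ by a constant only when $\Delta(N)$ is bounded or comparable to $N$. We leave the following question open.

**Problem 2.5.** *Is $Z(N)$ bounded by an absolute constant?*

## 3. Lemmas

The first lemma is a weak form of Dobrowolski's theorem [D-79].

**Lemma 3.1.** *If a nonzero algebraic integer $\alpha$ of degree $d$ is not a root of unity, then $\log M(\alpha)\ge c(\log 3d)^{-3}$.*

The next lemma turns a repetition in the coefficients into a rational approximation, a device used for digit expansions in [AB-07].

**Lemma 3.2.** *If $N\ge12$ and $\alpha$ is a zero of $S_N$ of degree $d$, then $N\log M(\alpha)\le12d\log(2N)$.*

*Proof.* Since $U_k(\alpha)$ is invertible, $P_k(\alpha)$ and $Q_k(\alpha)$ never vanish together. Hence neither do $P_k(\alpha)$ and $P_{k+1}(\alpha)$. So we can choose $n\in(N/12,N/3]$ with $P_{k+1}(\alpha)\ne0$. By (1.3),
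$$(1-z^{2n})S_N(z)=P_{k+1}(z)+\sum_{3n\le j<N+2n}b_jz^j,\qquad|b_j|\le2.$$
For a conjugate $\beta$ of $\alpha$ with $|\beta|\le1$ this gives $|P_{k+1}(\beta)|\le2N|\beta|^{3n}$. For $|\beta|>1$ we have trivially $|P_{k+1}(\beta)|\le2N|\beta|^{2n}$. As $\alpha$ is a unit, $\prod_{|\beta|\le1}|\beta|=1/M(\alpha)$. Therefore
$$1\le\prod_\beta|P_{k+1}(\beta)|\le(2N)^dM(\alpha)^{-n}.\qquad\square$$

For $0<\rho\le1$ put $T_N(\rho):=\min\{N,1/\log(1/\rho)\}$, with $T_N(1)=N$.

**Lemma 3.3.** *We have $\|V_N(z)\|\ge c\,T_N(|z|)^{1/2}$ for $N\ge1$ and $1/2<|z|\le1$.*

*Proof.* For $0<\rho=|z|\le1$ let $\nu_N(z):=\rho\|V_N(z)\|-\rho^{N-1}$. We have $\|g(z)v\|\ge\sqrt2\rho\|v\|$, and $V_{4N\pm1}$ differs from $V_{4N}$ by one term of norm at most $\rho^{4N-1}$. So (1.2) yields
$$\nu_{2N}(z)>\sqrt2\,\nu_N(z^2),\qquad \nu_{4N\pm1}(z)\ge2\nu_N(z^4).\tag{3.1}$$
Call $N$ the parent of $2N$ and of $4N\pm1$. Repeatedly taking parents leads from any $N\notin\{1,3\}$ into $\mathcal B:=\{2,5,6,11,13\}$. We check that $\nu_m>0$ for $m\in\mathcal B$.

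This is clear for $m=2$. For $m=5$, put $y=z^2$ and $x=\operatorname{Re}y$. Then
$$\rho^{-2}\|V_5(z)\|^2\ge|1+y+y^2|^2+|1-y|^2=2+3x^2+(x+|y|^2)^2\ge2,$$
so $\nu_5>0$. Since $V_3=(1+z^2,z)^T$, we have $\nu_3\ge0$, with equality only if $z^2=-1$. By (3.1), $\nu_6>0$ and $\nu_{11},\nu_{13}\ge0$. Equality in either of the last two would force $z^8=-1$ and make $V_{12}(z)$ parallel to a coordinate vector. But for such $z$ both coordinates of $V_{12}(z)=z^4(1-z^2,\,z+z^3)^T$ are nonzero.

The lemma is obvious for $N=1,3$. Otherwise apply (3.1) until the first pair $(m,w)$, $w=z^n$, with $m\in\mathcal B$ or $|w|\le1/2$. Then $|w|\ge1/16$ and $\|V_N(z)\|\ge\sqrt n\,\nu_m(w)$.

If $m\in\mathcal B$, then $N\le14n$, and $\nu_m(w)\ge c$ by compactness. If not, then $m\ge4$ and $n\log(1/\rho)\ge\log2$. The first coordinate of $V_m(w)$ then has modulus at least $2/3$, so $\nu_m(w)\ge\frac1{16}(\frac23-\frac14)$. In both cases $n\ge cT_N(\rho)$. $\square$

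The next lemma is standard.

**Lemma 3.4.** *Let $F$ be entire, with $|F|\le C_0$ on $|s-s_0|\le7/16$ and $|F(s_0)|\ge c_0>0$. There are $p\ge1$ and $C$, depending only on $c_0$ and $C_0$, such that in the disk $|s-s_0|\le3/16$ the function $F$ has at most $p$ zeros, and for each $\eta>0$ the set where $|F|\le\eta$ is covered by $p$ disks of radius $C\eta^{1/p}$.*

*Proof.* Jensen's formula bounds the number of zeros $s_i$ in $|s-s_0|<3/8$. Divide $F$ by their Blaschke product for this disk, and apply Harnack's inequality. This gives $|F(s)|\ge c\prod_i|s-s_i|$ for $|s-s_0|\le3/16$, with $c$ depending only on $c_0,C_0$. $\square$

Given $N$ and $\rho$ with $T:=T_N(\rho)\ge1$, put $\phi_s(j):=\rho^je^{sj/T}$. For $\omega\in\partial D$ define
$$\begin{aligned}A(s,\omega)&:=T^{-1/2}\sum_{j<N}a_j\omega^j\phi_s(j)\mathbf e_j=T^{-1/2}V_N(\rho\omega e^{s/T}),\\ B(s,\omega)&:=T^{-1/2}\sum_{j<N}a_j\omega^j\phi_s(N-j)\mathbf e_j=T^{-1/2}\phi_s(N)V_N(\rho^{-1}\omega e^{-s/T}).\end{aligned}$$

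**Lemma 3.5.** *We have $\|A\|,\|B\|\le C$ for $\operatorname{Re}s\le1/2$. If $T$ exceeds an absolute constant, then for all $\omega\in\partial D$ and all unit row vectors $u\in\mathbb C^2$,*
$$\max_{|s|\le1/16}|uA(s,\omega)|\ge c,\qquad\max_{|s|\le1/16}|uB(s,\omega)|\ge c,\tag{3.2}$$
*and $S_N(\rho\omega e^{s/T})$ has at most $C$ zeros in $|s|\le1/8$, counted with multiplicity.*

*Proof.* For the upper bound, absorb $\operatorname{Im}s$ into $\omega$. For real $s\le1/2$ the function $\phi_s$ is monotone, and $\phi_s(j)\le Ce^{-j/(2T)}$ on $[0,N]$. Now apply (1.5) on intervals of length $\lceil T\rceil$.

Suppose the first maximum in (3.2) tends to $0$ along a sequence of data $(N,\rho,\omega,u)$ with $T\to\infty$. By Vitali's theorem, $uA(iy,\omega)\to0$ for each real $y$. Choose $n\in(T/8,T/4]$ and adjacent blocks $J,J'\subset[0,T)$ of length $n$.

Fix a small $\kappa>0$. Let $\psi$ be a smooth function supported on the real interval $J/T$, equal to $1$ except within $\kappa$ of its ends, monotone on those two pieces, and with $|\psi''|\le C_\kappa$. Since $e^{-1}\le\rho^T\le1$, Fourier inversion gives
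$$\psi(x)\rho^{-Tx}=\int_{\mathbb R}h(y)e^{ixy}\,dy,\qquad|h(y)|\le C_\kappa/(1+y^2).$$
By dominated convergence,
$$T^{-1/2}\sum_ja_j\omega^j\psi(j/T)\,u\mathbf e_j=\int_{\mathbb R} h(y)\,uA(iy,\omega)\,dy\to0.$$
By (1.5), the left side is within $C(\kappa+1/T)^{1/2}$ of $T^{-1/2}uV_J(\omega)$. As $\kappa$ is arbitrary, $T^{-1/2}uV_J(\omega)\to0$, and likewise for $J'$. But (1.4) gives $|uV_J|^2+|uV_{J'}|^2=n>T/8$, a contradiction.

For $B$, use blocks in $[N-T,N)$ and weights $\psi((N-j)/T)$. The last assertion follows from Lemma 3.4 applied to $(1,1)A$. $\square$

Next we need a quantitative form of the equidistribution of
$$u_k(\omega):=(2n)^{-1/2}(P_k(\omega),Q_k(\omega))=2^{-1/2}(1,1)U_k(\omega).$$
The truncation of frequencies below comes from Rodgers [R-17], and Balister [B-19] observed that one may condition on $\omega^n$. We need in addition a spectral gap that is uniform in the representation. Gaps of this kind go back to Dolgopyat [D-02]; here there is a short direct proof. Let $du$ be the uniform probability measure on the unit vectors of $\mathbb C^2$.

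**Lemma 3.6.** *There is an absolute $\gamma\in(0,1/2)$ with the following property. Let $\Psi(w,u)\in[0,1]$ be continuous, invariant under $u\mapsto e^{i\theta}u$, and $\Lambda$-Lipschitz in $u$, where $\Lambda\ge1$. Then*
$$\Big|\int_{\partial D}\Psi(\omega^n,u_k(\omega))\,d\omega-\iint\Psi(w,u)\,du\,dw\Big|\le C\Lambda n^{-\gamma}.$$

*Proof.* The Hopf map $x_1+ix_2=2\bar u^{(1)}u^{(2)}$, $x_3=|u^{(1)}|^2-|u^{(2)}|^2$ makes $\Psi(e^{it},u)$ a function of $(t,x)$, where $x$ lies on the unit sphere of $\mathbb R^3$. It is $\Lambda$-Lipschitz in $x$, and $du$ becomes the uniform measure.

Let $\mathcal R_t$ be the rotation by $t$ about the third axis, and let $H(x_1,x_2,x_3):=(x_3,-x_2,x_1)$. The map $\tau(t,x):=(2t,H\mathcal R_tx)$ preserves the product probability measure. By the recursion for $P_k$ and $Q_k$, the point $\tau^k(t,(1,0,0))$ corresponds to $(e^{int},u_k(e^{it}))$. Put $Kf:=f\circ\tau$. This is an isometry of $L^2$, and norms in this proof are $L^2$ norms.

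Fix $\ell\ge1$ and consider functions that are spherical harmonics of degree $\ell$ in $x$. Let $\Pi$ be the projection onto the $t$-frequencies in $[-\ell,\ell]$. The operator $K$ sends the frequency $a$ into $[2a-\ell,2a+\ell]$, so $\Pi K=\Pi K\Pi$.

Let $L_1,L_2,L_3$ be the generators of the rotations about the coordinate axes. Then $\sum_i\|L_if\|^2=\ell(\ell+1)\|f\|^2$, and the chain rule gives
$$\partial_tK=K(2\partial_t+L_1),\qquad L_3K=KL_1,\qquad L_1K=(\cos t)KL_3-(\sin t)KL_2.\tag{3.3}$$
Functions in the range of $K$ are even under the involution $(t,x)\mapsto(t+\pi,\mathcal R_\pi x)$. The operator $\partial_t$ preserves this parity, while $L_1$ and $L_2$ reverse it.

Let $f=\Pi f$, $\|f\|=1$, and $f_j:=K^jf$. Even and odd functions are orthogonal, so
$$\|\partial_tf_{j+1}\|^2=4\|\partial_tf_j\|^2+\|L_1f_j\|^2,\qquad j\ge1.\tag{3.4}$$
Put $b:=\max_{1\le j\le3}\|L_1f_j\|$. By (3.3), $\|L_3f_2\|\le b$ and
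$$4b^2\ge\|(\sin t)KL_2f_2\|^2=\iint\frac{1-\cos t}2\,|L_2f_2|^2=\frac12\|L_2f_2\|^2.$$
The last step holds because $|L_2f_2|^2$ is even and $\cos t$ is odd under the involution. Hence $\ell^2\le10b^2$, and (3.4) gives $\|\partial_tf_6\|^2\ge16b^2\ge1.6\,\ell^2$.

The frequencies of $f_6$ have modulus less than $2^7\ell$, so $1.6\le1+2^{14}\|f_6-\Pi f_6\|^2$. Therefore $\|\Pi K^6\|^2\le1-2^{-15}$. It follows that $\|\Pi K^k\|\le Cn^{-3\gamma}$ with a small $\gamma>0$ independent of $\ell$. A spherical harmonic of degree $\ell$ is bounded by $\sqrt{2\ell+1}$ times its norm. So every $f$ of degree $\ell$ in $x$ satisfies
$$\Big|\frac1{2\pi}\int_0^{2\pi}K^kf(t,(1,0,0))\,dt\Big|\le C\sqrt\ell\,n^{-3\gamma}\|f\|.\tag{3.5}$$

Finally, convolve $\Psi$ in $x$ with the probability kernel $(r+1)((1+x\cdot y)/2)^r$. This changes $\Psi$ by at most $2\Lambda r^{-1/2}$ and leaves only the degrees $\ell\le r$. The component of degree $0$ contributes exactly $\iint\Psi$. By (3.5) and the Cauchy–Schwarz inequality, the others contribute at most $Crn^{-3\gamma}$. Take $r=\lceil n^{2\gamma}\rceil$. $\square$

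The remaining lemmas concern roots of unity. We repeatedly use the following fact. If $q$ is odd and $\eta\neq1$ is a $q$-th root of unity, then $\eta-1$ divides $q$ in $\mathbb Z[\eta]$, and so is invertible modulo $2$.

**Lemma 3.7.** *If a root of unity $\alpha$ is a zero of $S_N$, then $\alpha=\pm\zeta$, where $\zeta$ has odd order $q$ and $q\mid N$.*

*Proof.* If $4$ divided the order of $\alpha$, then $-\alpha$ would be a conjugate of $\alpha$. This would give $V_N(\alpha)=0$, contrary to Lemma 3.3. So $\alpha=\pm\zeta$ with $\zeta$ of odd order. Now $0=(\zeta-1)S_N(\alpha)\equiv\zeta^N-1\pmod2$, whence $\zeta^N=1$. $\square$

On $\partial D$ define the real trigonometric polynomial
$$F_m:=|\langle V_{2m},V_m\rangle|^2-\tfrac12\|V_m\|^2\|V_{2m}\|^2 .$$
Its degree is less than $3m$.

**Lemma 3.8.** *If $\max_{\partial D}|F_m|\le C_0m^{3/2}$, then $\Delta(m)$ is bounded in terms of $C_0$.*

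*Proof.* Constants here may depend on $C_0$. We may assume that $m$ is large and $\Delta:=\Delta(m)\ge1$.

Let $R(w):=\|V_m(w)\|^2\le Cm$, so that $\|V_{2m}(w)\|^2=2R(w^2)$. Both $R$ and $\langle V_{2m},V_m\rangle$ have mean $m$, and by hypothesis
$$|\langle V_{2m}(w),V_m(w)\rangle|\le\sqrt{R(w)R(w^2)}+Cm^{3/4}.$$
Integrating gives $\int\big(\sqrt{R(w)}-\sqrt{R(w^2)}\big)^2dw\le Cm^{3/4}$. Hence $R(w^2)-R(w)$ has $L^2$ norm at most $Cm^{7/8}$. If $n\le m<2n$, its coefficient of $w^{2n}$ is
$$\sum_{j<m-n}a_ja_{n+j}=\min\{m-n,\,2n-m\}=\Delta,$$
by (1.3). Thus $\Delta\le Cm^{7/8}$.

Now let $n$ be the power of $2$ nearest to $m$. Put $x:=V_n$ and $y:=V_{[n,2n)}$, and write $V_m=x+v$ and $V_{2m}=x+y+v'$. Then $\|v\|,\|v'\|\le C\sqrt\Delta$. Expanding with the help of (1.4), we get
$$F_m=n\operatorname{Re}\big(\langle v',x\rangle-\langle v',y\rangle+2\langle v,y\rangle\big)+O(n\Delta).\tag{3.6}$$
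The frequencies of $v$ are within $\Delta$ of $n$, and those of $v'$ are within $2\Delta$ of $2n$. So at frequencies above $3n/2$, the main term of (3.6) agrees with $\frac n2\langle v',x\rangle$.

Let $J$ be $[0,n/4)$ or $[n/4,n/2)$. The part of $\langle v',x\rangle$ with frequencies in $2n-J$ is within $O(\Delta)$ of $\langle v',V_J\rangle$ in $L^2$. Indeed, delete from $x$ and $V_J$ the terms with index within $2\Delta+1$ of an end of $J$. This changes each inner product by $O(\Delta)$, by (1.5), and afterwards the two functions coincide.

By (1.4), the two functions $|\langle v',V_J\rangle|^2$ add up to $\frac n4\|v'\|^2$, whose mean is $n\Delta/2$. Hence the $L^2$ norm of $F_m$ is at least $cn\sqrt{n\Delta}-Cn\Delta$. Since $\Delta\le Cn^{7/8}$, this is at least $c\,n^{3/2}\sqrt\Delta$. So $\Delta\le C$. $\square$

**Lemma 3.9.** *Suppose $S_N$ vanishes at $\zeta$ or $-\zeta$, where $\zeta$ has odd order $q$.*

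(a) *We have $\Delta(N)\le C_\varepsilon Nq^{-1+\varepsilon}$ for every $\varepsilon>0$.*

(b) *There is an absolute $c_0>0$ such that if $\Delta(N)\le c_0N$ and $n$ is the power of $2$ nearest to $2N$, then $n\equiv\pm1\pmod q$. In that case $q$ divides one of the numbers $2\Delta(N)\pm1$.*

*Proof.* The hypothesis holds, with the same sign, for all primitive $q$-th roots of unity $\zeta$. Since $V_{2N}(z)=(S_N(z^2),zS_N(-z^2))^T$, all the vectors $V_{2N}(\zeta)$ are multiples of one coordinate vector $\mathbf e$. Then $V_{4N}(\zeta)$ is a multiple of $g(\zeta)\mathbf e$, and $V_{8N}(\zeta)$ is a multiple of $g(\zeta)g(\zeta^2)\mathbf e$. For either choice of $\mathbf e$ it follows that, at every such $\zeta$,
$$F_{2N}(\zeta)=0,\qquad|\langle V_{8N},V_{2N}\rangle|^2=\tfrac14|1+\zeta^2|^2\,\|V_{2N}\|^2\|V_{8N}\|^2.\tag{3.7}$$

(a) By inclusion and exclusion, any $C_\varepsilon q^\varepsilon$ consecutive integers include one coprime to $q$. So every point of $\partial D$ is within angle $1/(6Y)$ of a primitive $q$-th root of unity, where $Y:=c_\varepsilon q^{1-\varepsilon}\le N$. The claim is trivial if $Y<2$.

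Otherwise choose $n$ with $Y/2<2N/n\le Y$, and let $m:=\lfloor2N/n\rfloor$. By (1.2) and (1.5),
$$V_{2N}(\zeta)=\sqrt n\,U_k(\zeta)\big(V_m(\zeta^n)+O(1)\big),\qquad V_{4N}(\zeta)=\sqrt n\,U_k(\zeta)\big(V_{2m}(\zeta^n)+O(1)\big).$$
So (3.7) gives $F_m(\zeta^n)=O(m^{3/2})$, and $\zeta^n$ runs over all primitive $q$-th roots of unity. Since $F_m$ has degree less than $3Y$, Bernstein's inequality gives $\max_{\partial D}|F_m|=O(m^{3/2})$. By Lemma 3.8,
$$2\Delta(N)=\Delta(2N)\le n(\Delta(m)+1)\le CN/Y.$$

(b) Put $\eta:=(\Delta(N)/N)^{1/2}$. With the present $n$,
$$V_{2N}(\zeta)=\sqrt n\,U_k(\zeta)\big(V_1+O(\eta)\big),\qquad V_{8N}(\zeta)=\sqrt n\,U_k(\zeta)\big(V_4(\zeta^n)+O(\eta)\big).$$
As $\langle V_4(w),V_1\rangle=1+w^2$, the second identity in (3.7) gives
$$\zeta^{2n}+\zeta^{-2n}-\zeta^2-\zeta^{-2}=O(\eta).$$
For small $c_0$, all conjugates of this algebraic integer have modulus less than $1$, so it is $0$. Hence $n\equiv\pm1\pmod q$. The last assertion follows from $q\mid N$ and $|2N-n|=2\Delta(N)$. $\square$

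**Lemma 3.10.** *Let $\alpha=\pm\zeta$, where $\zeta$ has odd order $q>1$. Then $S_N(\alpha)=0$ for at most $CX^{1/2}$ values $N\le X$.*

*Proof.* We first show that for $w$ of order $q$ the pairs $(V_m(w),V_{m+1}(w))$, $m\ge0$, are distinct. If not, take a coincidence $m_1<m_2$ with $m_2-m_1$ minimal over all such $w$. The terms $a_{m_i}w^{m_i}\mathbf e_{m_i}$ are equal, so $m_1\equiv m_2\pmod{2q}$ and $a_{m_1}=a_{m_2}$.

Write $m_i=2p_i+\theta$ with $\theta\in\{0,1\}$. By (1.2), $V_{[p_1+\theta,\,p_2+\theta)}(w^2)=0$. Modulo $2$, each coordinate is a geometric sum with ratio $w^4$. So the numbers of even and of odd integers in this interval are both divisible by $q$. They differ by at most $1$, hence are equal, and $p_1\equiv p_2\pmod{2q}$. Now $a_{m_i}=(-1)^{\theta p_i}a_{p_i}$ gives $a_{p_1}=a_{p_2}$. Thus $p_1,p_2$ is a coincidence at $w^2$, contradicting minimality.

Choose $n$ with $C_1X^{1/2}\le n<2C_1X^{1/2}$, where $C_1\ge2$ is a large constant. Put $w:=\alpha^n$, $P:=P_k(\alpha)$ and $Q:=Q_k(\alpha)$. Write each solution $N\le X$ as $mn+r$ with $0\le r<n$. There are at most $4n$ triples $(r,a_m,m\bmod2)$, so it suffices to show that two solutions cannot share a triple.

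Suppose they do, with $m_1<m_2$. By Lemma 3.7, $m_1\equiv m_2\pmod{2q}$, so the last $r$ terms of the two sums $S_N(\alpha)$ agree. Then (1.2) gives $(P,Q)V_J(w)=0$ for $J=[m_1,m_2)$.

The ideal generated by $P$ and $Q$ in $\mathbb Z[\zeta]$ contains $P\bar P+Q\bar Q=2n$. Also, $P$ is invertible modulo $2$, because $(\zeta-1)P\equiv\zeta^n-1$. So this ideal is the whole ring, and $V_J(w)=\lambda(Q,-P)^T$ with $\lambda\in\mathbb Z[\zeta]$. By (1.5), every conjugate $\lambda'$ of $\lambda$ satisfies $2n|\lambda'|^2\le CX/n$. For large $C_1$ this forces $\lambda=0$.

Thus $V_{m_1}(w)=V_{m_2}(w)$. The terms $a_{m_i}w^{m_i}\mathbf e_{m_i}$ also agree, which contradicts the distinctness proved above. $\square$

## 4. Proofs of the Theorems

*Proof of Theorem 2.4.* Let $N$ be large. By the symmetry $z\mapsto1/z$ we need only count points with $|z|\le1$. These lie in $O((\log N)^2)$ annuli
$$\rho e^{-1/(16N)}\le|z|\le\rho,\qquad\text{where }\rho\le1,\quad T:=T_N(\rho)\ge N/(\log N)^2.$$
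Fix one such annulus.

Let $z$ be a point to be counted. The coefficients are real, so $S_N(1/\bar z)=0$. For every $\omega\in\partial D$ with $|\arg(z/\omega)|\le1/(16T)$ we can write $z=\rho\omega e^{s/T}$ with $|s|\le1/8$. Then
$$(1,1)A(s,\omega)=(1,1)B(\bar s,\omega)=0,\qquad\|A(s,\omega)\|\ge2c_1.\tag{4.1}$$
Here the absolute constant $c_1>0$ comes from Lemma 3.3, since $T_N(|z|)\ge T/2$.

Let $\Omega$ be the set of $\omega$ for which (4.1) has a solution with $|s|\le1/8$. By Lemma 3.5, each $\omega$ arises from at most $C$ points $z$. So the annulus contains at most $CT|\Omega|$ of our points, and it suffices to prove $|\Omega|\le CN^{-c}$.

Put $\eta:=N^{-\gamma/4}$ and choose $n\in(\eta^2T/2,\eta^2T]$. Then $n\ge N^{1/2}$. Define
$$\widetilde A(s,w):=(n/T)^{1/2}\sum_{p<\lfloor N/n\rfloor}a_pw^p\phi_s(pn)\mathbf e_p,$$
and define $\widetilde B$ in the same way with $\phi_s(N-pn)$. For $|s|\le1/2$, the maximum modulus and the variation of $\phi_s$ on $[0,N]$ are $O(1)$. Applying (1.2) and (1.5) block by block, we get
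$$A(s,\omega)=U_k(\omega)\widetilde A(s,\omega^n)+O(\eta),\qquad B(s,\omega)=U_k(\omega)\widetilde B(s,\omega^n)+O(\eta).\tag{4.2}$$
In particular, $\widetilde A$ and $\widetilde B$ are bounded for $|s|\le1/2$ and satisfy (3.2) with a smaller $c$. For unit row vectors $u$ put
$$\Theta(w,u):=\min_{|s|\le1/8}\Big(|u\widetilde A(s,w)|+|u\widetilde B(\bar s,w)|+\max\{0,\,2c_1-\|\widetilde A(s,w)\|\}\Big).$$
This function is continuous, and it is $C$-Lipschitz in $u$. By (4.1) and (4.2),
$$\Theta(\omega^n,u_k(\omega))\le C_2\eta,\qquad\omega\in\Omega.\tag{4.3}$$

We claim that for each $w$, the set of $u$ with $\Theta(w,u)\le2C_2\eta$ has measure at most $C\eta^c$. Consider
$$G(s,s'):=\det\big(\widetilde A(s,w),\widetilde B(s',w)\big).$$
It is bounded by $C$ for $|s|,|s'|\le1/2$. By (3.2), first for $\widetilde B$ and then for $\widetilde A$, its maximum modulus on $|s|,|s'|\le1/16$ is at least $c$.

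A holomorphic function of $(s,s')$ that vanishes for $s'=\bar s$ near the origin vanishes identically. So Montel's theorem gives an absolute $c_2>0$ and a point $s_0$ with $|s_0|\le1/16$ and $|G(s_0,\bar s_0)|\ge c_2$. Apply Lemma 3.4 to the functions $t\mapsto G(s_0+te^{i\theta},\bar s_0+te^{-i\theta})$, and integrate in polar coordinates about $s_0$. This gives
$$\operatorname{area}\{|s|\le1/8:|G(s,\bar s)|\le\eta'\}\le C(\eta')^{c},\qquad\eta'>0.\tag{4.4}$$

If $\Theta(w,u)\le2C_2\eta$, then a minimizing $s$ belongs to
$$E:=\{|s|\le1/8:\ |G(s,\bar s)|\le C_3\eta,\ \|\widetilde A(s,w)\|\ge c_1\},$$
because $|\det(v,v')|\le|uv|\,\|v'\|+|uv'|\,\|v\|$. Let $\{s_i\}$ be a maximal $\eta$-separated subset of $E$. By Cauchy's estimates, $G(s,\bar s)$ and $\widetilde A(s,w)$ are $C$-Lipschitz on $|s|\le1/8$. So (4.4) shows that there are at most $C\eta^{c-2}$ points $s_i$. Moreover, our $u$ satisfies $|u\widetilde A(s_i,w)|\le C\eta$ for some $i$.

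For fixed $v$, the quantity $|uv|^2$ is uniformly distributed on $[0,\|v\|^2]$. Hence each $i$ accounts for a set of $u$ of measure at most $C\eta^2$. This proves the claim.

Now apply Lemma 3.6 to $\Psi:=\max\{0,\min\{1,\,2-\Theta/(C_2\eta)\}\}$. With (4.3) we obtain
$$|\Omega|\le C\eta^c+C\eta^{-1}n^{-\gamma}\le CN^{-c}.\qquad\square$$

*Proof of Theorem 2.1.* Suppose that $S_N(\alpha)=S_N(1/\alpha)=0$ and that $\alpha$ is not a root of unity. Let $d<N$ be its degree. Lemmas 3.1 and 3.2 give $d\ge cN/(\log N)^4$. Since $\alpha$ is a unit, Lemma 3.2 also gives
$$\sum_\beta\big|\log|\beta|\big|=2\log M(\alpha)\le\frac{24d\log(2N)}N,$$
where $\beta$ runs over the conjugates of $\alpha$. So at least $d/2$ conjugates satisfy $\big|\log|\beta|\big|\le48\log(2N)/N$. All of them satisfy $S_N(\beta)=S_N(1/\beta)=0$. For large $N$ this contradicts Theorem 2.4.

Hence $\alpha$ is a root of unity, and Lemma 3.7 gives $\alpha^{2m}=1$. Finally, a zero $\alpha\in\partial D$ satisfies $S_N(1/\alpha)=\overline{S_N(\alpha)}=0$. $\square$

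*Proof of Theorem 2.2.* We may assume that $N$ is large. Write $\Delta:=\Delta(N)$. By Lemma 3.5 with $\rho=1$, the zeros on $\partial D$ have bounded multiplicity. Let $\mathcal Q$ be the set of odd $q$ such that $S_N$ vanishes at $\zeta$ or $-\zeta$ for some $\zeta$ of order $q$. By Theorem 2.1,
$$Z(N)\le C\sum_{q\in\mathcal Q}\varphi(q),$$
where $\varphi$ is Euler's function.

Lemma 3.9(a) with $\varepsilon=1/3$ gives $q\le C(N/\Delta)^{3/2}$ for $q\in\mathcal Q$. Hence $Z(N)\le C(N/\Delta)^3$. This is bounded if $\Delta>c_0N$. If $\Delta\le c_0N$, then Lemma 3.9(b) gives
$$\sum_{q\in\mathcal Q}\varphi(q)\le|2\Delta-1|+2\Delta+1.$$
So $Z(N)\le C(1+\Delta)$ in both cases.

Finally, let $\Delta\ge1$. Each $q\in\mathcal Q$ divides $N$, so $\mathcal Q$ has at most $C_\varepsilon N^\varepsilon$ elements. By Lemma 3.9(a), each is at most $C_\varepsilon N^{1+\varepsilon}/\Delta$. Therefore
$$Z(N)\le C_\varepsilon\min\{\Delta,\,N^{1+2\varepsilon}/\Delta\}\le C_\varepsilon N^{1/2+\varepsilon}.\qquad\square$$

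*Proof of Theorem 2.3.* By (1.1), the number of $N\le X$ for which $S_N$ vanishes at $1$ or $-1$ lies between $cX^{1/2}$ and $CX^{1/2}$. This gives the lower bound.

Consider any other $N\in[N_0,X]$ with $Z(N)>0$. By Theorem 2.1, $S_N$ vanishes at $\zeta$ or $-\zeta$ for some $\zeta$ of odd order $q>1$. By conjugation we may take $\zeta=e^{2\pi i/q}$. By Lemma 3.9, either $q\le C$, or $q$ divides one of the numbers $2^k\pm1$ with $2\le2^k\le4X$. The divisor bound leaves at most $C_\varepsilon X^\varepsilon$ possible values of $q$. By Lemma 3.10, each accounts for at most $CX^{1/2}$ values of $N$. $\square$
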